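# LARGE DEVIATIONS FOR THE OCCUPATION MEASURE OF A STATE-DEPENDENT BRANCHING RANDOM WALK IN DIMENSIONS THREE AND FOUR

Claude

*Autonomous unpublished manuscript*

We prove large deviation principles for the occupation measure of a system of critical binary branching random walks with state-dependent branching rate, started from a Poisson field or in equilibrium. The speed is $\sqrt T$ in $d=3$ and $T/\log T$ in $d=4$. The rate function is finite only on mixtures of equilibria. It depends on the branching mechanism only through the mean branching rate in equilibrium, regarded as a function of the density. In $d=4$ it is explicit for every Lipschitz branching rate, and the interaction can produce a dynamical phase transition for the occupation time. In $d=3$ it solves a control problem for the heat equation and depends on the initial law; there our matching lower bound uses a regularity condition on the branching rate.

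## 1. Introduction and main results

Consider particles on $\mathbb Z^d$ which perform independent continuous time random walks with kernel $a(x,y)=a(0,y-x)$ and branch critically. At a site carrying $k$ particles, one particle is added at rate $\sigma(k)/2$ and one is removed at the same rate. Throughout, $a$ is stochastic, symmetric and irreducible with finite covariance matrix $Q$, and $\sigma\ge0$ satisfies

$$\sigma(0)=0,\qquad \sigma\not\equiv0,\qquad |\sigma(k)-\sigma(l)|\le c|k-l|. \tag{1.1}$$

This includes independent branching, $\sigma(k)=\gamma k$, and the lonely branching of [2], $\sigma(k)=\mathbf 1_{k=1}$. We write $\xi_t(x)$ for the number of particles at $x$ at time $t$.

For $d\ge3$, the system started from a Poisson field $\mathcal H(u)$ of intensity $u$ converges to an equilibrium $\Lambda_u$ [1]. In general there is no formula for $\Lambda_u$, and neither reversibility nor duality is available. Put

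$$G(u)=\int\sigma(\eta(0))\,\Lambda_u(d\eta).$$

Fix $\vartheta>0$ and let $\mathcal L(\xi_0)\in\{\mathcal H(\vartheta),\Lambda_\vartheta\}$. Birkner and Zähle [3] established Gaussian limits for the occupation time of the origin. The fluctuations have size $T^{3/4}$ in $d=3$ and $\sqrt{T\log T}$ in $d=4$, and their variance involves $\sigma$ only through the number $G(\vartheta)$.

We determine the probabilities of deviations of order $T$, for the occupation time and for all bounded local observables at once. Let

$$L_T=\frac1T\int_0^T\delta_{\xi_s}\,ds,\qquad Y_T(t)=\frac1T\int_0^{Tt}\xi_s(0)\,ds,\quad 0\le t\le1 .$$

The *occupation measure* $L_T$ is a probability measure on $\mathbb N_0^{\mathbb Z^d}$. We use the product topology on configurations and the weak topology on measures. The speed of the large deviation principles (LDPs) is

$$b_T=\sqrt T\quad(d=3),\qquad b_T=T/\log T\quad(d=4).$$

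For a probability measure $\pi$ on $[0,\infty)$ write $\Lambda_\pi=\int\Lambda_u\,\pi(du)$. This mixture determines $\pi$.

**Theorem 1.1** ($d=4$). *Let $c_4=(2\pi)^{-2}(\det Q)^{-1/2}$ and*

$$I(u)=\frac1{2c_4}\Big(\int_\vartheta^u\frac{dv}{\sqrt{G(v)}}\Big)^2,\qquad u\ge0. \tag{1.2}$$

1. *For every $\sigma$ satisfying (1.1) and both initial laws, $L_T$ satisfies the LDP with speed $T/\log T$ and good rate function*
$$J(\mu)=\begin{cases}\int I\,d\pi,&\text{if }\mu=\Lambda_\pi\text{ for some }\pi,\\ \infty,&\text{otherwise.}\end{cases}$$
2. *If $\sigma(k)/k$ converges as $k\to\infty$, then $Y_T(1)$ satisfies the LDP with the same speed. Its good rate function is $I^{**}$, the lower semicontinuous convex hull of $I$.*

Near $\vartheta$ we have $I(u)\sim(u-\vartheta)^2/(2c_4G(\vartheta))$, in agreement with the variance in [3]. Formula (1.2) reflects the following mechanism. To hold the density at the origin at level $u$, the system arranges a density $u(\lambda)$ at distance $T^{\lambda/2}$, with $u(0)=u$ and $u(1)=\vartheta$. The cheapest arrangement is a geodesic for the metric $dv^2/G(v)$.

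For independent branching, $I(u)=2(\sqrt u-\sqrt\vartheta)^2/(c_4\gamma)$ is convex. With interaction, convexity can fail.

**Remark 1.1** (A dynamical phase transition). Take $\sigma(k)=(k-n)_+$. Since $\sigma(k)\le k^2/(4n)$, the covariance formula (2.3) below gives $G\le C/n$ on $[0,\vartheta+1]$. Hence $I(\vartheta+1)\to\infty$ as $n\to\infty$. On the other hand, $I(u)/u\to2/c_4$ as $u\to\infty$ for each $n$, so $I^{**}(\vartheta+1)\le2/c_4$. For large $n$ the rate function $I^{**}$ therefore has an affine piece. There, splitting the time between different densities is cheaper on the exponential scale than maintaining a constant one.

To describe the result for $d=3$, put $\alpha=0$ for the Poisson start and $\alpha=-\infty$ for the equilibrium start. Let $p_t$ be the centred Gaussian density with covariance $tQ$, with $p_t=0$ for $t\le0$. Let $*$ denote space–time convolution.

A *profile* is a pair $(u,m)$ of functions on $(-\infty,1]\times\mathbb R^3$ such that $u\ge0$, $m=0$ for $t\le\alpha$, $\int_{t-1}^tu(s,x)\,ds$ is essentially bounded, and

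$$u=\vartheta+p*m,\qquad \mathcal S(u,m):=\frac12\iint\frac{m^2}{G(u)}\,dx\,dt<\infty \tag{1.3}$$

(with $0/0=0$). We shall see that (1.3) also defines the trace $u(\cdot,0)\in L^1[0,1]$. A profile is *regular* if $m\in C_c((\alpha,1)\times\mathbb R^3)$ and $\inf u>0$. Put

$$\Psi(u)=\Big(\int_0^1\Lambda_{u(t,0)}\,dt,\ \int_0^\cdot u(t,0)\,dt\Big),\qquad \mathcal J(z)=\inf\{\mathcal S(u,m):\Psi(u)=z\}. \tag{1.4}$$

Define $\mathcal J_{\rm reg}$ in the same way, using regular profiles only. Our regularity condition is that, for some $C_0$,

$$\sigma(k)\le C_0\,\sigma(l)\ \ (k\le l),\qquad \frac{\sigma(l)}l\le C_0\frac{\sigma(k)}k\ \ (C_0\le k\le l). \tag{1.5}$$

It holds if $\sigma(k)\asymp k^\beta$ on $k\geq1$ for some $\beta\in[0,1]$. It also holds if $\sigma$ is nondecreasing and eventually concave.

**Theorem 1.2** ($d=3$). *Regard $Y_T$ as an element of $C[0,1]$.*

1. *For every $\sigma$ satisfying (1.1), the pair $(L_T,Y_T)$ satisfies, at speed $\sqrt T$, the upper bound for closed sets with rate $\mathcal J$ and the lower bound for open sets with rate $\mathcal J_{\rm reg}$.*
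2. *Under (1.5) it satisfies the full LDP with good rate function $\mathcal J$.*

The initial law enters through $\alpha$. In equilibrium a deviation can be prepared at negative times, whereas perturbing a Poisson field is too expensive.

**Remark 1.2.** We do not know whether (1.5) can be dropped; it is used only in the deterministic Lemma 5.2. We do not treat $d\ge5$. There a deviation costs entropy of order one per unit time, and the local equilibrium on which our proof rests is lost.

Occupation time large deviations for critical branching go back to Cox and Griffeath [7]. For independent branching, exponential rates were studied by Iscoe and Lee [11], Lee and Remillard [17] and Deuschel and Rosen [8]. These papers use log-Laplace equations or moment formulas, which require independent families. For the voter model, see the bounds obtained by duality in [4]. Rate functions concentrated on equilibria appear for noninteracting particles in Donsker and Varadhan [9] and Lee [16].

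Among interacting systems, the closest results concern conservative dynamics with reversible product measures. These are the exclusion process in $d=1$ [14] and $d=2$ [5, 15], and one-dimensional zero-range processes [19]. Theorem 1.1 is a branching counterpart of the result of Chang, Landim and Lee [5], from whom we take the idea of logarithmic spatial scales. We are not aware of an earlier occupation time LDP for state-dependent branching.

The general scheme of local equilibrium and small changes of rates is that of [13], arranged in the manner of [10]. Its usual replacement estimates start from a known invariant measure and its Dirichlet form. We use instead the coupling of [18, 6, 1], in two ways. It gives an ergodic theorem that is uniform over initial laws. It also bounds the discrete gradient of the interacting semigroup by the random walk kernel. This bound makes the ergodic theorem stable under every change of measure of entropy $O(b_T)$.

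Section 2 contains the coupling and the ergodic theorem, and Section 3 establishes local equilibrium. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2. Preliminaries

From now on $d\in\{3,4\}$. Constants $C$ may change from line to line and do not depend on $T$.

### 2.1. Random walk estimates

Let $a_t$, $P_t$ and $g$ be the transition kernel, semigroup and Green function of the walk. The local CLT gives $a_t(0,0)\sim(2\pi t)^{-d/2}(\det Q)^{-1/2}$. By symmetry, $a_t(0,x)\le a_t(0,0)$ and

$$\|a_t(0,\cdot)\|_2^2=a_{2t}(0,0)\le C(1+t)^{-d/2}.$$

The local CLT also holds in $\ell^1$ by Scheffé's lemma, so

$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\ \sup_{|s-t|\le\varepsilon t,\ |x|^2\le\varepsilon t}\|a_s(x,\cdot)-a_t(0,\cdot)\|_1=0. \tag{2.1}$$

By the spectral theorem $t\mapsto a_t(0,0)$ is convex, and therefore

$$\sum_{y,z}a(y,z)\big(a_t(0,z)-a_t(0,y)\big)^2=-2\,\partial_sa_s(0,0)\big|_{s=2t}\le Ct^{-d/2-1}. \tag{2.2}$$

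### 2.2. The branching system

We use the following facts from [1, Proposition 3] and [3, Section 1 and Lemma 3.3]. The measure $\Lambda_u$ is shift invariant with mean $u$, we have $0<G(u)\le cu$ for $u>0$, and

$$\operatorname{Cov}_{\Lambda_u}(\eta(x),\eta(y))=u\,\delta_{xy}+\tfrac12G(u)\,g(x,y). \tag{2.3}$$

For the Poisson start, the covariances at any time are bounded by $\vartheta\delta_{xy}+\frac12c\vartheta\, g(x,y)$. By (2.3), $P_t\eta(0)\to u$ in $L^2(\Lambda_u)$. This is why $\Lambda_\pi$ determines $\pi$.

Processes with different initial states can be driven by the same Poisson clocks [1, Section 2.2]. In this coupling, two copies make each transition together at the smaller of their two rates. Since branching changes a coordinate by one, order is preserved.

Put $D_t=|\xi_t-\xi_t'|$. Branching gives $D_t$ no drift, while discrepancies move as random walks and annihilate when opposite signs meet. Thus, for deterministic initial states,

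$$\mathbb ED_t(x)=P_tD_0(x)-2\int_0^t\sum_{y,z}a_{t-s}(x,y)\,a(z,y)\,\mathbb E\big[D_s(z);\ (\xi_s-\xi_s')(y)(\xi_s-\xi_s')(z)<0\big]ds. \tag{2.4}$$

Let $S_t$ be the semigroup of the branching system and $\tau_x$ the shift. Call $w\in\ell^1$ a *Lipschitz vector* for $F$ if $|F(\eta)-F(\eta')|\le\sum_yw(y)|\eta(y)-\eta'(y)|$. By (2.4), $P_tw$ is then a Lipschitz vector for $S_tF$.

For a local Lipschitz function $f$, put $\bar f(u)=\int f\,d\Lambda_u$, and set $\bar f(u)=\bar f(0)$ for $u<0$. Ordered Poisson fields give, in the limit, an ordered coupling of $\Lambda_u$ and $\Lambda_v$. Hence $\bar f$, and in particular $G$, is Lipschitz.

We define the process for all $t\in\mathbb R$ and call its law $\mathbb P$. For the equilibrium start it is stationary. For the Poisson start, the particles perform stationary independent walks up to time $0$. In both cases the branching rate is

$$\rho_s(y)=\sigma(\xi_s(y))\mathbf 1_{s>\alpha}.$$

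A *transition* $e$ is a birth or a death at a site $y$, with rate $q_e=\rho_s(y)/2$, or a jump from $y$ to $z\ne y$, with rate $q_e=a(y,z)\xi_s(y)$. We write $y\in e$ if $e$ changes the occupation of $y$, and $\nabla_eF$ for the increment of $F$ under $e$. Let $N_e$ be the counting process of $e$ and $d\tilde N_e=dN_e-q_e\,ds$.

Itô's formula for $s\mapsto S_{t-s}F(\xi_s)$ gives, for $F$ with a Lipschitz vector and $t-r\ge\alpha$,

$$F(\xi_t)-S_rF(\xi_{t-r})=\sum_e\int_{t-r}^t\nabla_eS_{t-s}F(\xi_{s-})\,d\tilde N_e(s). \tag{2.5}$$

On linear functions $S_t$ acts as $P_t$, and (2.5) then holds at all times. We use this for the local densities

$$M_r(t,x)=P_r\xi_{t-r}(x).$$

The covariance bounds give $\mathbb E(M_r(t,x)-\vartheta)^2\le C(1+r)^{1-d/2}$.

### 2.3. A uniform ergodic theorem

**Proposition 2.1.** *For every local Lipschitz $f$ and $K<\infty$,*

$$\lim_{R\to\infty}\ \sup_\nu\int\big|S_Rf(\eta)-\bar f(P_R\eta(0))\big|\,\nu(d\eta)=0,$$

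*where the supremum is over all laws $\nu$ with $\sup_x\int\eta(x)\,d\nu\le K$.*

*Proof.* Let $R\to\infty$ along a sequence, with arbitrary such laws $\nu_R$. Take $\xi_0\sim\nu_R$ and put $\Theta=P_R\xi_0(0)$. Given $\xi_0$, let $\xi'_0$ have law $\Lambda_\Theta$, and run the coupling. It suffices to show that $\mathbb ED_R(x_0)\to0$ for each $x_0$.

*Step 1: the two copies become ordered.* For a pair $\zeta=(\eta,\eta')$ of initial states, let $\mathcal A(\zeta)\ge0$ be the term subtracted in (2.4) when $t=1$ and $x=0$. By (2.4), the function $\varphi(s)=\mathbb EP_{R-s}D_s(x_0)$ is nonincreasing and at most $2K$.

Independently of the process, choose $s$ uniformly among the integers in $[R-2\sqrt R,R-\sqrt R]$, and then choose $X$ with law $a_{R-s-1}(x_0,\cdot)$. The pair $\zeta_R=(\tau_X\xi_s,\tau_X\xi_s')$ satisfies

$$\mathbb E\mathcal A(\zeta_R)=\mathbb E[\varphi(s)-\varphi(s+1)]\to0.$$

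Its intensities are bounded, so along a subsequence it converges in law to some $\zeta=(\eta,\eta')$. The function $\mathcal A$ is Lipschitz with the summable weights $2a_1(0,\cdot)$. Hence $\mathcal A(\zeta)=0$ a.s.

Suppose a pair has discrepancies of both signs. By irreducibility, they are joined by a finite path of possible jumps. With positive probability, one discrepancy moves along this path before time $1/2$ until it is adjacent to one of opposite sign, and no other transition affects the path before time $1$. Thus $\mathcal A>0$ for such a pair. We conclude that a.s. $\eta\le\eta'$ or $\eta\ge\eta'$.

*Step 2: their densities agree.* Fix $v\ge0$ and $z\in\mathbb Z^d$, and put $\varepsilon_v=(1+v)^{1/2-d/4}$. By (2.5), (2.1) and (2.3) respectively,

$$\begin{gathered}\|P_v\xi_s(X+z)-P_{s+v}\xi_0(X+z)\|_{L^2}\le C\varepsilon_v,\\ \mathbb E|P_{s+v}\xi_0(X+z)-\Theta|\to0,\qquad \|P_v\xi_s'(X+z)-\Theta\|_{L^2}\le C\varepsilon_v .\end{gathered}$$

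The case $v=0$ shows that $D_s(X+z)$ is uniformly integrable. Together with Step 1, this gives

$$\lim\mathbb EP_vD_s(X)=\mathbb EP_v|\eta-\eta'|(0)=\mathbb E|P_v\eta(0)-P_v\eta'(0)|\le C\varepsilon_v .$$

Finally, by (2.1),

$$\mathbb ED_R(x_0)\le\mathbb E\varphi(s)=\mathbb EP_1D_s(X)=\mathbb EP_vD_s(X)+o(1).$$

Let $v\to\infty$. $\square$

## 3. Changes of measure with small entropy

Let $\mathbb Q$ be a probability measure with density in $L^2(\mathbb P)$ and relative entropy $H=H(\mathbb Q|\mathbb P)$. From now on $\mathbb E$ denotes expectation under $\mathbb Q$.

By Girsanov's theorem for point processes [12, Theorem III.3.17], $N_e$ has $\mathbb Q$-intensity $q_eZ_e$ for some predictable $Z_e\ge0$. With $\ell(z)=z\log z-z+1$, we have

$$\mathbb E\sum_e\int q_e\,\ell(Z_e)\,ds\le H. \tag{3.1}$$

To see this, apply the entropy inequality to the $\mathbb P$-supermartingale $\exp\sum_e(\int\phi_e\,dN_e-\int q_e(e^{\phi_e}-1)\,ds)$. Take for $\phi_e$ a truncation of $\log Z_e$, restricted to finitely many $e$ and a bounded time interval. Monotone convergence then gives (3.1).

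Write $Z^\pm$ for the factors of births and deaths at $y$, and put

$$m(s,y)=\frac{\rho_s(y)}2(Z^+-Z^-),\qquad h(s,y)=\frac{\rho_s(y)}2\big(\ell(Z^+)+\ell(Z^-)\big),\qquad \Delta(s,y)=\sum_{e\ni y}q_e|Z_e-1| .$$

Then $|m|\le\Delta$. The inequality $\phi z\le\ell(z)+e^\phi-1$ gives the pointwise bound

$$\phi\, m(s,y)\le h(s,y)+\rho_s(y)(\cosh\phi-1),\qquad\phi\in\mathbb R. \tag{3.2}$$

### 3.1. Estimates for stochastic integrals

Let $T\ge2$. A *window* is an interval $W\subset\mathbb R$ of length $T$. For a process $X$ define

$$[\![X]\!]=\sup_W\frac1T\int_W\mathbb E|X_t|\,dt,\qquad [\![X]\!]_*=\sup_{W,\ |\psi|\le1}\mathbb E\Big|\frac1T\int_W\psi(t)X_t\,dt\Big|,$$

where $\psi$ is deterministic.

For a kernel $k_v(y)\ge0$, $v>0$, let $\mathcal I_j=[(j-1)T,(j+1)T]\cap(0,\infty)$ and

$$k^j=\int_{\mathcal I_j}k_v\,dv,\qquad \|k\|_T^2=\sum_{j\ge0}\|k^j\|_2^2 .$$

Minkowski's inequality gives $\|k\|_T\le2\int\|k_v\|_2\,dv$. For $k_v=a_v(x,\cdot)$ we have $\|k^j\|_2^2=\iint_{\mathcal I_j^2}a_{v+v'}(0,0)\,dv\,dv'$, and hence

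$$\|a\|_T^2\le CT/b_T. \tag{3.3}$$

Consider integrals

$$X_t=\sum_e\int_{-\infty}^tF_e(t,s)\,d\tilde N_e(s),\qquad |F_e(t,s)|\le\sum_{y\in e}k_{t-s}(y),$$

where $F_e(t,\cdot)$ is predictable, and $k_v$ is bounded in $\ell^1$ and vanishes for large $v$. Split $X=X^{\rm mart}+X^{\rm drift}$, where $X^{\rm mart}$ integrates against $dN_e-q_eZ_e\,ds$. Then

$$|X_t^{\rm drift}|\le (k*\Delta)_t:=\int\sum_yk_{t-s}(y)\Delta(s,y)\,ds.$$

Put $K=\sup_x[\![\xi(x)]\!]$, which is finite because the density is in $L^2$. Let $\kappa=(K+H/T)^{1/2}$.

**Lemma 3.1.** *Let $W$ be a window and $W_j=W-jT$. Then*

$$\sum_{j\ge0}\sum_y\Big(\mathbb E\int_{W_j}\Delta(s,y)\,ds\Big)^2\le C\kappa^2TH. \tag{3.4}$$

*Moreover,*

$$[\![k*\Delta]\!]\le C\kappa\|k\|_T(H/T)^{1/2}, \tag{3.5}$$

$$[\![X^{\rm mart}]\!]\le C\kappa\Big(\int\|k_v\|_2^2\,dv\Big)^{1/2},\qquad [\![X^{\rm mart}]\!]_*\le C\kappa\|k\|_TT^{-1/2}, \tag{3.6}$$

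$$K\le C(1+H/b_T). \tag{3.7}$$

*The bound (3.5) holds for every kernel $k\geq 0$.*

*Proof.* Let $h_j(y)=\mathbb E\int_{W_j}\sum_{e\ni y}q_e\ell(Z_e)\,ds$. By (3.1), $\sum_{j,y}h_j(y)\le2H$. Also $\mathbb E\int_{W_j}\sum_{e\ni y}q_e\,ds\le(c+2)KT$. The elementary inequality $|z-1|\le\sqrt{2\ell(z)}+\ell(z)$ and Cauchy–Schwarz give

$$\mathbb E\int_{W_j}\Delta(s,y)\,ds\le\big(CKT\,h_j(y)\big)^{1/2}+h_j(y). \tag{3.8}$$

This proves (3.4). If $t\in W$ and $s\in W_j$ with $s<t$, then $t-s\in\mathcal I_j$. Hence

$$\mathbb E\int_W(k*\Delta)_t\,dt\le\sum_{j,y}k^j(y)\,\mathbb E\int_{W_j}\Delta(s,y)\,ds,$$

and (3.5) follows from (3.4).

By (3.8), $\mathbb E\int_{W_j}\sum_{e\ni y}q_eZ_e\,ds\le C\kappa^2T$. The martingale isometry therefore gives

$$\int_W\mathbb E(X_t^{\rm mart})^2dt\le C\kappa^2T\int\|k_v\|_2^2\,dv.$$

The variable $\int_W\psi(t)X_t^{\rm mart}dt$ is a stochastic integral whose integrand on $W_j$ is at most $\sum_{y\in e}k^j(y)$. Its second moment is thus at most $C\kappa^2T\|k\|_T^2$. This proves (3.6).

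Finally, apply (3.5) and (3.6) to $\xi_t(x)-M_r(t,x)$, which has kernel $a_v(x,\cdot)\mathbf 1_{v\le r}$. As $r\to\infty$ we have $[\![M_r-\vartheta]\!]\to0$, since the density is in $L^2$. By (3.3),

$$K\le\vartheta+C(K+H/T)^{1/2}\big((H+1)/b_T\big)^{1/2},$$

which implies (3.7). $\square$

### 3.2. Local equilibrium

A sequence $(\mathbb Q_T)$, $T\to\infty$, is *admissible* if the densities lie in $L^2(\mathbb P)$ and $H_T=H(\mathbb Q_T|\mathbb P)=O(b_T)$. For such a sequence, $K$ and $\kappa$ are bounded and $H_T/T\to0$. Put $R=\log T$ and

$$U_r(t,x)=\vartheta+\int_r^\infty\sum_ya_v(x,y)\,m(t-v,y)\,dv .$$

The integral converges absolutely for almost all $t$, by (3.3) and (3.5).

**Proposition 3.2.** *Let $(\mathbb Q_T)$ be admissible and let $f$ be local and Lipschitz. As $T\to\infty$:*

(a) $\ \sup_x\sup_{r\ge R}[\![M_r(\cdot,x)-U_r(\cdot,x)]\!]\to0$.

(b) $\ \sup_x[\![\mathbf 1_{t>\alpha}\{f(\tau_x\xi_t)-\bar f(U_R(t,x))\}]\!]_*\to0$.

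(c) *If $d=4$ and $A<\infty$, then*

$$\Big[\!\!\Big[\mathbf 1_{t>\alpha}\Big\{\sum_yw(y)f(\tau_y\xi_t)-\bar f(P_r\xi_t(0))\Big\}\Big]\!\!\Big]\to0,$$

*uniformly in $r\in[R,T]$ and in probability vectors $w\le A\,a_r(0,\cdot)$.*

*Proof.* (a) Represent $M_r-M_{r'}$ by (2.5) and let $r'\to\infty$. The $\mathbb Q$-martingale part is $O(R^{1/2-d/4})$ by (3.6). The drift coming from births and deaths is $U_r-\vartheta$.

It remains to bound the drift coming from jumps. Put

$$\chi_j(y,z)=\int_{\mathcal I_j\cap[R,\infty)}|a_v(x,z)-a_v(x,y)|\,dv\le2g(0,0).$$

Apply the argument for (3.8) to each jump $y\to z$ separately. Its expected $q_e$-mass on a window is at most $a(y,z)KT$. So the jump drift has $[\![\cdot]\!]$-norm at most

$$C\Big(\frac{H_T}T\Big)^{1/2}\Big(\sum_{j,y,z}a(y,z)\chi_j(y,z)^2\Big)^{1/2}+C\frac{H_T}T.$$

By Minkowski's inequality and (2.2), the second square root is at most $C\int_R^\infty v^{-d/4-1/2}dv$. Hence the whole expression tends to zero.

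(b) We first dispose of the times $0<t\le R$ when $\alpha=0$. Applying (3.7) with window length $2R$ gives

$$\sup_y\mathbb E\int_{-R}^R\xi_t(y)\,dt\le CR(1+H_T/b_{2R})=o(T).$$

These times are therefore negligible, both here and in the first step of (c).

For the other times, use (2.5) with $F=f\circ\tau_x$ and $r=R$. The kernel is a finite sum of translates of $Ca_v\mathbf 1_{v\le R}$. Its $\|\cdot\|_T$-norm is $O(R^{1/4})$ for $d=3$ and $O(\log R)$ for $d=4$. By (3.5) and (3.6), we may replace $f(\tau_x\xi_t)$ by $S_Rf(\tau_x\xi_{t-R})$ in the seminorm $[\![\cdot]\!]_*$.

Now apply Proposition 2.1 to the law of $\tau_x\xi_{t-R}$ under $\mathbb Q_T$, with $t$ uniform on a window. This law has intensity at most $K$, so

$$\sup_x[\![S_Rf(\tau_x\xi_{t-R})-\bar f(M_R(t,x))]\!]\to0. \tag{3.9}$$

Part (a) completes the proof.

(c) Apply (2.5) over a time $R$ to $F=\sum_yw(y)f\circ\tau_y$. The kernel is at most a finite sum of translates of $CAa_{r+v}\mathbf 1_{v\le R}$. Thus $\int\|k_v\|_2^2\,dv\le CA^2/r$ and $\|k\|_T\le CA$. By (3.5), (3.6) and (3.9), we may replace $F(\xi_t)$ by $\sum_yw(y)\bar f(M_R(t,y))$ in $[\![\cdot]\!]$.

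Since $\bar f$ is Lipschitz, it remains to compare $M_R(t,y)$ with $P_r\xi_t(0)=M_r(t+r,0)$. Fix $B>1$. We proceed in three steps.

First, by (a) and (3.5) with kernel $Aa_{r+v}\mathbf 1_{v\le Br}$,

$$\Big[\!\!\Big[\sum_yw(y)\,|M_R(t,y)-M_{Br}(t,y)|\Big]\!\!\Big]\le o(1)+CA\log(1+B)(H_T/T)^{1/2}\to0 .$$

Second, $M_{Br}(t,y)$ and $M_{(B+1)r}(t+r,0)$ are averages of the same configuration $\xi_{t-Br}$. Therefore

$$\sum_yw(y)[\![M_{Br}(t,y)-M_{(B+1)r}(t+r,0)]\!]\le KA\sum_ya_r(0,y)\|a_{Br}(y,\cdot)-a_{(B+1)r}(0,\cdot)\|_1 .$$

By (2.1), the right side vanishes when $T\to\infty$ and then $B\to\infty$.

Third, $[\![M_{(B+1)r}(\cdot,0)-M_r(\cdot,0)]\!]\to0$. This follows from (a) and (3.5), because the kernel $a_v\mathbf 1_{r\le v\le(B+1)r}$ has norm at most $C\log(1+B)$. $\square$

### 3.3. Two admissible constructions

For upper bounds we condition. If $-\log\mathbb P(E_T)=O(b_T)$, then $\mathbb Q_T=\mathbb P(\cdot\,|E_T)$ is admissible, with $H_T=-\log\mathbb P(E_T)$.

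For lower bounds we tilt the branching. Put $\sigma_n=\sigma\wedge n$ and $G_n(u)=\int\sigma_n(\eta(0))\,d\Lambda_u$. Each $G_n$ is Lipschitz and positive on $(0,\infty)$, and $G_n\uparrow G$ locally uniformly.

Let $\phi(s,y)$ be deterministic and supported on a bounded time interval in $[\alpha,\infty)$. Assume $|\phi|\le1/2$ and $\int\sum_y\phi^2\,ds<\infty$. Leave the jumps unchanged, and where $\sigma>0$ take

$$Z^\pm=1\pm\phi\,\sigma_n/\sigma .$$

Then $\sum_e\int q_e(Z_e-1)^2ds$ is bounded by a constant. The Girsanov density is therefore an $L^2$ martingale, and (3.1) is an equality. Under the resulting measure,

$$m=\phi\,\sigma_n(\xi),\qquad H\le\tfrac12(1+\|\phi\|_\infty^2)\,\mathbb E\int\sum_y\phi(s,y)^2\sigma_n(\xi_s(y))\,ds. \tag{3.10}$$

Lower bounds then follow from the entropy inequality

$$\log\mathbb P(E)\ge-\frac{H+\log2}{\mathbb Q(E)}. \tag{3.11}$$

## 4. Proof of Theorem 1.1

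### 4.1. Logarithmic scales

Let $d=4$ and let $(\mathbb Q_T)$ be admissible. Put $T_*=T/\log T$, $\lambda(r)=\log r/\log T$, and

$$V_r(t)=\vartheta+\int_r^{T_*}\sum_ya_v(0,y)\,m(t-v,y)\,dv,\qquad R\le r\le T_* .$$

Since $\|a\mathbf 1_{v>T_*}\|_T=O(\log\log T)$, Proposition 3.2(a) and (3.5) give

$$\sup_r[\![M_r(\cdot,0)-V_r]\!]\to0. \tag{4.1}$$

Let $\pi_T$ be the distribution of $V_R(t)^+$ when $t$ is uniform on $[0,T]$. It is a random measure. By Proposition 3.2(b), in $\mathbb Q_T$-probability,

$$\operatorname{dist}(L_T,\Lambda_{\pi_T})\to0,\qquad Y_T(1)-\int u\,\pi_T(du)\to0. \tag{4.2}$$

Here the weak topology is metrized by countably many bounded local functions.

On $[R,T_*]^2$ define

$$\omega(dr,dr')=\frac{a_{r+r'}(0,0)}{\log T}\,dr\,dr',\qquad w_{r,r'}(y)=\frac{a_r(0,y)\,a_{r'}(0,y)}{a_{r+r'}(0,0)} .$$

Each $w_{r,r'}$ is a probability vector. Since $a_t(0,0)\sim c_4t^{-2}$, the measure $\omega$ has the following properties.

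- Its marginals have density at most $C/(r\log T)$.
- For $A\ge1$, $\ \omega\{r'<r/A\}\le C/A$.
- Its image under $(\lambda,\lambda)$ converges weakly to $c_4$ times the uniform distribution on the diagonal of $[0,1]^2$.

For $r'\ge r/A$ we have $w_{r,r'}\le CA^2a_r(0,\cdot)$. Apply Proposition 3.2(c) and (4.1) on this set, and then let $A\to\infty$. For $f=\sigma$ or $f=\sigma_n$, we obtain

$$\int\omega(dr,dr')\,\big[\!\big[\mathbf 1_{t-r>\alpha}\big\{\langle w_{r,r'},f(\xi_{t-r}(\cdot))\rangle-\bar f(V_r(t))\big\}\big]\!\big]\to0. \tag{4.3}$$

### 4.2. The upper bounds

For $\delta>0$, $u\ge0$ and $v\in\mathbb R$, put

$$\Phi_u(v)=\int_\vartheta^v\frac{dz}{\sqrt{G(z)+\delta(1+u)}},\qquad I_\delta(u)=\frac{\Phi_u(u)^2}{2c_4}.$$

The functions $I_\delta$ are continuous, and $I_\delta\uparrow I$ as $\delta\downarrow0$.

**Lemma 4.1.** *For every admissible sequence, $\mathbb E\int I_\delta\,d\pi_T\le H_T/b_T+o(1)$.*

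*Proof.* Fix $t\in[0,T]$, and put $u=V_R(t)^+$ and $\beta=\Phi_u(u)/c_4$. The factor $1+u$ in the definition of $\Phi_u$ ensures that

$$\beta^2\le C_\delta(1+u),\qquad \beta^2\,\Phi_u'(v)^2\le C_\delta,\qquad \Phi_u'(v)^2\,G(v)\le1\quad\text{for all }v. \tag{4.4}$$

Let $g_*(y)=\int_R^{T_*}a_r(0,y)\,dr$ and

$$\phi(r,y)=\frac{\beta\,\Phi_u'(V_r(t))\,g_*(y)}{\log T}.$$

By (4.4), $\phi=O(1/\log T)$ uniformly. The map $r\mapsto V_r(t)$ is absolutely continuous and ends at $\vartheta$. The chain rule gives

$$c_4\beta^2\le\beta\,\Phi_u(V_R(t))=\log T\int_R^{T_*}\sum_y\frac{a_r(0,y)}{g_*(y)}\,\phi(r,y)\,m(t-r,y)\,dr .$$

We now use (3.2). That inequality is pointwise, so $\phi$ need not be adapted. It gives

$$\begin{aligned}c_4\beta^2\le{}&\log T\int_R^{T_*}\sum_y\frac{a_r(0,y)}{g_*(y)}\,h(t-r,y)\,dr\\&+\frac{1+o(1)}2\int\beta^2\,\Phi_u'(V_r(t))^2\,\langle w_{r,r'},\rho_{t-r}\rangle\,\omega(dr,dr').\end{aligned}$$

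Average this over $t\in[0,T]$ and take expectations. Since $\int_R^{T_*} a_r(0,y)\,dr=g_*(y)$, the first term contributes at most $H_T\log T/T$.

In the second term, $\rho_{t-r}=0$ when $t-r\le\alpha$. At all other times, (4.3) and the second bound in (4.4) let us replace $\langle w_{r,r'},\rho_{t-r}\rangle$ by $G(V_r(t))$, with total error $o(1)$. By the third bound in (4.4), what remains is at most $(c_4+o(1))\beta^2/2$.

The average of $\mathbb E\beta^2$ over $t$ is bounded, and $c_4\beta^2/2=I_\delta(u)$. The lemma follows. $\square$

**Lemma 4.2.** *If $\sigma(k)/k\to\gamma\in[0,\infty)$, then $I_\delta^{**}\uparrow I^{**}$ as $\delta\downarrow0$.*

*Proof.* We have $G(u)/u\to\gamma$. Hence, as $u\to\infty$,

$$\frac{I(u)}u\to\frac2{c_4\gamma}\in(0,\infty],\qquad \frac{I_\delta(u)}u\to\frac1{2c_4}\Big(\int_0^1\frac{dz}{\sqrt{\gamma z+\delta}}\Big)^2 .$$

The second limit increases to the first as $\delta\downarrow0$.

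Let $l\le I$ be affine and let $\varepsilon>0$. There are $\delta_0$ and $u_0$ such that $I_\delta(u)\ge l(u)-\varepsilon(1+u)$ for all $u\ge u_0$ and $\delta\le\delta_0$. By Dini's theorem applied to $I_\delta\wedge l$, the same inequality holds on $[0,u_0]$ for small $\delta$. It passes to $I_\delta^{**}$. Now let $\varepsilon\to0$ and take the supremum over $l$. $\square$

Let $F$ be closed, and suppose that $-b_T^{-1}\log\mathbb P(L_T\in F)\to h_*<\infty$ along a sequence. Condition on this event. Since $\mathbb E\int u\,d\pi_T$ is bounded, the pair $(\pi_T,\int u\,d\pi_T)$ converges in law along a subsequence, say to $(\pi,Y)$.

By (4.2), $\Lambda_\pi\in F$ a.s. Lemma 4.1, Fatou's lemma and monotone convergence in $\delta$ give $\mathbb E\int I\,d\pi\le h_*$. Therefore $\inf_FJ\le h_*$, which is the upper bound in part 1.

For part 2, condition on $\{Y_T(1)\in F\}$ instead. Then $Y\in F$ a.s. Jensen's inequality and Lemma 4.1 give $\mathbb EI_\delta^{**}(Y)\le h_*$. Lemma 4.2 yields $\inf_FI^{**}\le h_*$.

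Both rate functions are good. Indeed, $I$ is lower semicontinuous, $I(u)\ge2(\sqrt u-\sqrt\vartheta)^2/(cc_4)$, and $\pi\mapsto\Lambda_\pi$ is continuous.

### 4.3. The lower bounds

Let $\pi=\sum_i\pi_i\delta_{u_i}$ have finite support in $(0,\infty)$, and fix $n$. Split $[0,T]$ into intervals $\mathcal T_i$ of lengths $\pi_iT$.

Put $\beta_i=c_4^{-1}\int_\vartheta^{u_i}G_n(v)^{-1/2}dv$, and define $u_i(\lambda)$ for $\lambda\in[0,1]$ by

$$\int_\vartheta^{u_i(\lambda)}G_n(v)^{-1/2}\,dv=c_4\beta_i(1-\lambda).$$

With $\psi_i(\lambda)=\beta_i\,G_n(u_i(\lambda))^{-1/2}$, we have

$$u_i(0)=u_i,\qquad u_i(\lambda)=\vartheta+c_4\int_\lambda^1\psi_i(\lambda')\,G_n(u_i(\lambda'))\,d\lambda'. \tag{4.5}$$

Use the tilt of Section 3.3 with

$$\phi(s,y)=\frac1{\log T}\int_R^{T_*}\psi_i(\lambda(r'))\,a_{r'}(0,y)\,dr',\qquad s\in\mathcal T_i .$$

Here $\|\phi\|_\infty=O(1/\log T)$ and $\sum_y\phi^2=O(1/\log T)$. By (3.10), the sequence is admissible.

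Let $\mathcal T_i'$ be $\mathcal T_i$ without its initial segment of length $T_*$. For $t\in\mathcal T_i'$,

$$V_r(t)=\vartheta+\int_{v>r}\psi_i(\lambda(r'))\,\langle w_{v,r'},\sigma_n(\xi_{t-v})\rangle\,\omega(dv,dr').$$

Put $e(r)=T^{-1}\int_{\mathcal T_i'}\mathbb E|V_r(t)-u_i(\lambda(r))|\,dt$, and compare the last display with (4.5). By (4.3), the properties of $\omega$ and the Lipschitz continuity of $G_n$,

$$e(r)\le o(1)+\frac C{\log T}\int_r^{T_*}e(v)\,\frac{dv}v ,$$

uniformly in $r$. Gronwall's lemma gives $\sup_re(r)\to0$. Since $V$ is uniformly bounded under this tilt, (4.2) shows that, in probability,

$$L_T\to\Lambda_\pi,\qquad Y_T(1)\to\int u\,d\pi .$$

It remains to compute the entropy. For $s\in\mathcal T_i$,

$$\log T\sum_y\phi(s,y)^2\sigma_n(\xi_s(y))=\int\psi_i(\lambda(v))\,\psi_i(\lambda(r'))\,\langle w_{v,r'},\sigma_n(\xi_s)\rangle\,\omega(dv,dr').$$

Integrate over $s$ and substitute $s=t-v$. The boundary terms are $O(T_*)$. By (3.10), (4.3) and $\sup e\to0$,

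$$\limsup\frac{H_T}{b_T}\le\sum_i\pi_i\,\frac{c_4}2\int_0^1\psi_i^2\,G_n(u_i(\lambda))\,d\lambda=\sum_i\pi_i\,\frac{c_4\beta_i^2}2 .$$

As $n\to\infty$, the right side tends to $\int I\,d\pi$. By (3.11), we obtain the lower bound with cost $\int I\,d\pi$ for every neighbourhood of $\Lambda_\pi$, and for every neighbourhood of $\int u\,d\pi$.

An arbitrary $\pi$ is a weak limit of such finitely supported measures whose costs are at most $\int I\,d\pi$: round values toward $\vartheta$. This proves part 1.

For part 2, $I$ is continuous as a function into $[0,\infty]$. If $I^{**}(y)<\infty$, there are therefore finitely supported measures on $(0,\infty)$ whose means tend to $y$ and whose costs tend to $I^{**}(y)$. This completes the proof. $\square$

## 5. Proof of Theorem 1.2

Let $d=3$. For kernels on $(0,\infty)\times\mathbb R^3$, define $\|k\|$ as in Section 3.1, applied to $|k|$, with $T=1$ and the $L^2(\mathbb R^3)$-norm. Then

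$$\|k\|^2\le\sum_j\Big(\int_{\mathcal I_j}\|k_v\|_{L^2}\,dv\Big)^2. \tag{5.1}$$

We have $\|p_v\|_{L^2}=Cv^{-3/4}$, so $\|p\|<\infty$. By (5.1), $p$ is a $\|\cdot\|$-limit of its continuous compactly supported cutoffs, and also of its mollifications.

For a profile and a unit interval $W\subset(-\infty,1]$, Cauchy–Schwarz and $G(u)\le cu$ give $\sum_j\|\int_{W_j}|m|\,ds\|_{L^2}^2<\infty$. Hence, with a constant depending on the profile,

$$\sup_x\int_W(|k|*|m|)(t,x)\,dt\le C\|k\|. \tag{5.2}$$

In particular, (1.3) defines the trace $u(\cdot,0)$.

### 5.1. The upper bound

**Proposition 5.1.** *Let $(\mathbb Q_T)$ be admissible, with $\limsup H_T/\sqrt T\le h_*$. Along a subsequence, $(L_T,Y_T)$ converges in law to $\Psi(u)$, where $(u,m)$ is a random profile with $\mathbb E\,\mathcal S(u,m)\le h_*$.*

*Proof.* Write $x_T=\lfloor x\sqrt T\rfloor$ and put

$$m^T(t,x)=T\,m(Tt,x_T),\qquad U^T=\vartheta+p*m^T,\qquad \mathsf H^T=T^{-1/2}\int\sum_yh(s,y)\,ds .$$

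*Step 1: compactness.* Rescaling (3.4) gives, for all unit intervals $W$,

$$\sup_x\mathbb E\int_W(|k|*|m^T|)(t,x)\,dt\le C\|k\|. \tag{5.3}$$

The variable $U_R(Tt,x_T)$ is obtained from $U^T(t,x)$ by replacing $p_v(x-y)$ with $T^{3/2}a_{Tv}(x_T,y_T)\mathbf 1_{v>R/T}$. The $L^2$-norm of the difference of these kernels is at most $Cv^{-3/4}$. By the local CLT, it tends to zero for each $v$, uniformly in $x$. So (5.1) and (5.3) yield

$$\sup_x\mathbb E\int_W|U_R(Tt,x_T)-U^T(t,x)|\,dt\to0. \tag{5.4}$$

By (5.3), the positive and negative parts of $m^T$ are tight as Radon measures on $\mathbb R^4$ with the vague topology. The variables $\mathsf H^T$ are tight by (3.1). Pass to a subsequence with joint limits in law $m^+$, $m^-$ and $\mathsf H$. Then $\mathbb E\mathsf H\le h_*$. Put $m=m^+-m^-$ and $u=\vartheta+p*m$.

By Fatou's lemma, (5.3) holds for $m^++m^-$ and all lower semicontinuous $k\ge0$. Convolution with a continuous compactly supported kernel is continuous from the vague topology to locally uniform convergence. Approximating $p$ by its cutoffs, we conclude that, jointly in law with the above,

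$$U^T\to u\ \text{ in }L^1_{\rm loc}(\mathbb R^4),\qquad U^T(\cdot,0)\to u(\cdot,0)\ \text{ in }L^1_{\rm loc}(\mathbb R).$$

Proposition 3.2(a) and (5.4) show that $u\ge0$.

Proposition 3.2(b) at $x=0$ now gives $(L_T,Y_T)\to\Psi(u)$. Convergence of $Y_T$ is uniform, because $Y_T$ is monotone and its limit is continuous. Integrating the same statement over $x$ gives, for $\varphi\in C_c(\mathbb R^4)$ and local Lipschitz $f$, the joint convergence

$$\iint_{t>\alpha}\varphi(t,x)\,f(\tau_{x_T}\xi_{Tt})\,dx\,dt\to\iint_{t>\alpha}\varphi\,\bar f(u)\,dx\,dt. \tag{5.5}$$

*Step 2: the cost.* Apply (3.2) with $\phi=\varphi(t,x)/T$ and integrate. This gives

$$\iint\varphi\, m^T\le\mathsf H^T+\frac{1+o(1)}2\iint\varphi^2\,\rho_{Tt}(x_T).$$

By (5.5) and separability, a.s. for all $\varphi\in C_c(\mathbb R^4)$,

$$\int\varphi\,dm-\frac12\iint_{t>\alpha}\varphi^2\,G(u)\le\mathsf H .$$

By the Riesz representation theorem, $m$ is a function, it vanishes for $t\le\alpha$, and $\frac12\iint m^2/G(u)\le\mathsf H$.

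*Step 3: boundedness of time averages.* For $i\in\mathbb Z$ let $\bar u_i(x)=\int_{i-1}^iu(t,x)\,dt$. Define the Markov kernel

$$(\mathcal K\bar u)_i(x)=\|p\|^{-2}\sum_{j\ge0}\int p^j(x-y)^2\,\bar u_{i-j}(y)\,dy ,\qquad p^j=\int_{\mathcal I_j}p_v\,dv.$$

Cauchy–Schwarz and Step 2 give

$$\bar u\le\vartheta+\big(2c\,\mathsf H\,\|p\|^2\,\mathcal K\bar u\big)^{1/2}\le\vartheta+c\,\mathsf H\,\|p\|^2+\tfrac12\mathcal K\bar u .$$

By (5.3), $\sup_{i,x}\mathbb E\bar u_i(x)<\infty$. Hence $2^{-n}\mathcal K^n\bar u\to0$ a.s. at each point. Iterating the inequality gives $\bar u\le2\vartheta+2c\,\mathsf H\|p\|^2$ almost everywhere. The restriction of $(u,m)$ to $t\le1$ is thus a profile. $\square$

Let $F$ be closed, and suppose that $-T^{-1/2}\log\mathbb P((L_T,Y_T)\in F)\to h_*<\infty$ along a sequence. Condition on this event and apply Proposition 5.1. The limit satisfies $\Psi(u)\in F$ a.s. Therefore $\inf_F\mathcal J\le h_*$, which is the upper bound.

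### 5.2. The lower bound

Let $(u,m)$ be a regular profile, and put $\varphi=m/G_n(u)$. This function is continuous with compact support. Use the tilt of Section 3.3 with

$$\phi(s,y)=T^{-1}\varphi(s/T,\,y/\sqrt T).$$

By (3.10), the sequence is admissible.

Let $(u',m')$ be any limit point constructed in Proposition 5.1. By (3.10) and (5.5), $m'=\varphi\,G_n(u')$. Thus $u'$ is bounded and solves

$$u'=\vartheta+p*(\varphi\,G_n(u')).$$

The function $u$ solves the same equation. Since $G_n$ is Lipschitz, Gronwall's lemma gives $u'=u$. Hence $(L_T,Y_T)\to\Psi(u)$ in probability.

By (3.10), (5.5) and bounded convergence,

$$\limsup\frac{H_T}{\sqrt T}\le\frac12\iint\varphi^2\,G_n(u)=\frac12\iint\frac{m^2}{G_n(u)} .$$

The right side tends to $\mathcal S(u,m)$ as $n\to\infty$. Now (3.11) completes the proof of part 1.

**Lemma 5.2.** *Assume (1.5). For every profile $(u,m)$ there are regular profiles $(u_i,m_i)$ such that $u_i(\cdot,0)\to u(\cdot,0)$ in $L^1[0,1]$ and $\mathcal S(u_i,m_i)\to\mathcal S(u,m)$.*

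*Proof.* We first show that, for every $\delta>0$,

$$G(v)\le C_0\,G(v')\ \ (v\le v'),\qquad G(v)\le C_\delta\,G(v')\,(1+v/v')\ \ (v\ge0,\ v'\ge\delta). \tag{5.6}$$

The first bound follows from (1.5) and the ordered coupling of the equilibria.

For the second, (1.5) gives $\sigma(l)\le C_0\sigma(k)(1+l/k)$ for all $l$ and all $k\ge C_0$. Hence $G(v)\le C_0\sigma(k)(1+v/k)$. Take $k=\lceil v'/2\rceil$ with $v'$ large. By (2.3) and Chebyshev's inequality, $\Lambda_{v'}(\eta(0)\ge k)\ge1/2$, so $G(v')\ge\sigma(k)/(2C_0)$. This proves the bound for large $v'$. On compact subsets of $(0,\infty)$ it follows from $G(v)\le cv$ and the positivity of $G$.

We now approximate in three steps.

*Step 1.* For $\delta\le1/2$, replace $(u,m)$ by $(u_\delta,(1-\delta)m)$, where $u_\delta=(1-\delta)u+\delta\vartheta$. Where $u\le\vartheta$ we have $u\le u_\delta$. Where $u>\vartheta$ we have $u_\delta\ge\max(\vartheta,u/2)$. So (5.6) gives $G(u)\le CG(u_\delta)$, uniformly in $\delta$. The costs converge by dominated convergence, and the traces clearly converge. We may therefore assume $\inf u>0$.

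*Step 2.* Let $\chi_\varepsilon$ be a smooth space–time mollifier supported on positive times. Put $u_\varepsilon=\chi_\varepsilon*u$ and $m_\varepsilon=\chi_\varepsilon*m$. Then $u_\varepsilon=\vartheta+p*m_\varepsilon$, and $m_\varepsilon=0$ for $t\le\alpha$. Moreover, $u_\varepsilon$ is bounded and bounded away from zero.

The second bound in (5.6) gives $\chi_\varepsilon*G(u)\le CG(u_\varepsilon)$. By Cauchy–Schwarz,

$$\frac{m_\varepsilon^2}{G(u_\varepsilon)}\le C\,\chi_\varepsilon*\frac{m^2}{G(u)} .$$

The right side converges in $L^1$. Along a subsequence, the left side converges a.e. to $m^2/G(u)$. So the costs converge. The traces converge by (5.2), since $\|\chi_\varepsilon*p-p\|\to0$. The last display also shows that $m_\varepsilon$ is bounded and lies in $L^2$.

*Step 3.* Multiply $m_\varepsilon$ by continuous cutoffs with compact support in $(\alpha,1)\times\mathbb R^3$ which increase to $1$. The removed part tends to zero in $L^2\cap L^3$. Since $p\mathbf 1_{t>1}\in L^2(\mathbb R^4)$ and $p\mathbf 1_{t\le1}\in L^{3/2}(\mathbb R^4)$, the corresponding solutions of (1.3) converge uniformly to $u_\varepsilon$. They are eventually regular profiles, and their costs converge. $\square$

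Under (1.5), Lemma 5.2 shows that $\inf_O\mathcal J_{\rm reg}=\inf_O\mathcal J$ for every open set $O$. This gives the full LDP.

It remains to show that $\mathcal J$ is good. Let $\mathcal J(z_i)\le h_*$ for all $i$. By Lemma 5.2 and the construction above, there are $T_i\to\infty$ and tilted measures with entropy at most $(h_*+1/i)\sqrt{T_i}$, under which

$$\operatorname{dist}\big((L_{T_i},Y_{T_i}),z_i\big)\le1/i$$

with probability at least $1-1/i$. By Proposition 5.1, a subsequence of the deterministic points $z_i$ converges in law to $\Psi(u)$, with $\mathbb E\,\mathcal S(u,m)\le h_*$. The limit must be a deterministic point $z$, and $\mathcal J(z)\le h_*$. The level sets of $\mathcal J$ are therefore compact. $\square$
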